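# Where sparse confidence balls can adapt: a necessary and sufficient replacement for the excessive bias restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belitser and Nurushev constructed confidence balls of oracle size for a possibly sparse vector observed in dependent, non-Gaussian noise. Coverage holds under their excessive bias restriction (EBR). Under the same noise assumption, we replace EBR by a strictly weaker explicit condition and prove that it is necessary for permutation-invariant classes. This also determines the sharp constant in EBR. For Gaussian noise we obtain coverage below the threshold $\sqrt{2\log(n/s)}$ of earlier work, with a near-matching converse. For vectors whose nonzero entries have equal magnitude, the true threshold is the Ingster–Donoho–Jin detection boundary.

## 1. Setting and previous results

We observe $X=\theta+\xi\in\mathbb R^n$, $n\ge3$, with the known noise level scaled to one. Write $x_I$ for $x$ with its coordinates outside $I$ set to zero. Fix $0<\beta\le1$ and $B>0$. The noise class $\mathcal N$ of Belitser and Nurushev [BN] consists of all laws satisfying
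$$E\xi=0,\qquad E\exp(\beta\|\xi_I\|^2)\le e^{B|I|}\quad\text{for all }I\subseteq[n].\tag{1}$$
The coordinates may be dependent, and the law may depend on $\theta$.

Let $p(k)=k\log(en/k)$, with $p(0)=0$. On $[0,n]$ this function is increasing and concave, and $p(k)\ge k$. The oracle rate is
$$r^2(\theta)=\min_{I\subseteq[n]}\{\|\theta_{I^c}\|^2+p(|I|)\}.$$
The function $r$ is 1-Lipschitz and permutation invariant, and $r^2\le n$.

**Definition.** Let $D,M\ge1$. A *$(D,M)$-ball for* $\Theta\subseteq\mathbb R^n$ is a pair of statistics $(\hat\theta,\hat R)$ such that, for every noise law under consideration,
$$P_\theta(\|\hat\theta-\theta\|>\hat R)\le e^{-M}\quad\text{for all }\theta\in\Theta,\tag{C}$$
$$P_\theta\big((\|\hat\theta-\theta\|+\hat R)^2>D(r^2(\theta)+M)\big)\le e^{-M}\quad\text{for all }\theta\in\mathbb R^n.\tag{S}$$
We call $\Theta$ *$D$-coverable* if, for the noise class $\mathcal N$, it has a $(D,M)$-ball for every $M\ge1$.

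So the ball covers on $\Theta$, and its centre and radius have oracle accuracy everywhere. Constants $c,C$ may depend on $\beta,B$ and other fixed parameters, but never on $n,\theta,t,D,M$.

**Known results for general noise.** By [BN, Theorem 1], there is an estimator $\tilde\theta$ with
$$P_\theta\big(\|\tilde\theta-\theta\|^2>C(r^2(\theta)+M)\big)\le e^{-M}\qquad(\theta\in\mathbb R^n,\ M\ge1).\tag{2}$$
Let $I_\tau$ minimize $\|\theta_{I^c}\|^2+\tau p(|I|)$. The EBR class is
$$\Theta_{\rm eb}(t,\tau)=\{\theta:\|\theta_{I_\tau^c}\|^2\le t(1+p(|I_\tau|))\}.$$
Their main result [BN, Theorem 3], with (2), shows that this class is $C(1+t)$-coverable provided
$$\tau>(9+6B)/\beta+3/4.\tag{3}$$
Their radius bound uses the variance part of $r^2(\theta)$. As in their definition of optimality, we measure size by $r^2(\theta)$ itself. Extensions to other structures and losses [BN2, BSV] keep conditions of EBR form.

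**Known results for Gaussian noise.** Van der Pas, Szabó and van der Vaart [PSV] weakened EBR as follows. The vector $\theta$ has at most $s_n=o(n)$ nonzero coordinates, and for some integer $q\ge1$,
$$I=\{i:|\theta_i|\ge A\sqrt{2\log(n/q)}\}\quad\text{satisfies}\quad |I|\ge q/C_1,\quad\|\theta_{I^c}\|^2\le C_2\,q\log(n/q).\tag{4}$$
Here $C_1\ge1$ and $C_2$ are fixed. They prove coverage of horseshoe credible balls for $A>1$. Castillo and Szabó [CS] do so for spike-and-slab priors, again for $A>1$, and rule out certain weakenings of (4).

Coverage on all of $\mathbb R^n$ is possible with an extra $\sqrt n$ in the squared radius [BN, Theorem 4]. Nickl and van de Geer [NG] find the separation needed between two given sparsity levels in regression. I know of no earlier description of all classes on which oracle-size coverage is possible.

## 2. New results

### 2.1 General noise

Put $\kappa=\sqrt{B/\beta}$ and $b=e^B-1$. Define the convex bodies
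$$K=\Big\{a:\frac1n\sum_ie^{\beta a_i^2}\le e^B\Big\},\qquad \mathcal H=K+[-\kappa,\kappa]^n=\{h:(|h|-\kappa)_+\in K\},$$
where operations on vectors are coordinatewise. Set
$$V(\theta)=\min_{h\in\mathcal H}r^2(\theta-h),\qquad \hat V=\min_{a\in K}r^2(X-a).$$
Our replacement for the EBR class is
$$\Theta^*(t)=\{\theta:\ 1+r^2(\theta)\le t\,(1+V(\theta))\},\qquad t\ge1.$$
In words, subtracting a vector of $\mathcal H$ reduces $1+r^2$ by at most a factor $t$.

**Theorem 1.**

(a) For every $\theta$, every law in $\mathcal N$ and every $M\ge1$, with probability at least $1-e^{-M}$,
$$V(\theta)\le C(\hat V+M),\qquad \hat V\le2r^2(\theta)+CM.$$
The ball with centre $\tilde\theta$ and $\hat R^2=Ct(\hat V+M)$ shows that $\Theta^*(t)$ is $C't$-coverable.

(b) Every permutation-invariant $D$-coverable set is contained in $\Theta^*(CD^2)$.

(c) If $1\le t\le n$ and $\Theta^*(t)$ is $D$-coverable, then $D\ge ct$.

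Thus permutation-invariant classes $\Theta_n$ are coverable with $D$ bounded in $n$ **if and only if** they lie in $\Theta^*(t)$ for a fixed $t$.

To compare with earlier conditions, define
$$\tau^*=\frac1\beta\max_{x\ge1}\frac{\big(\sqrt B+\sqrt{\log(1+bx)}\big)^2}{1+\log x}.$$
The ratio tends to 1 from above as $x\to\infty$, so the maximum is attained and $\beta\tau^*>1$. Since $\log(1+bx)\le B+\log x$, we have $\tau^*\le4\max(1,B)/\beta$, with equality if $B\ge1$.

**Corollary 2.**

(i) If $\tau>\tau^*$, then $\Theta_{\rm eb}(t,\tau)\subseteq\Theta^*(C(1+t))$.

(ii) If $0<\tau\le\tau^*$, then even $\Theta_{\rm eb}(0,\tau)$ is not coverable with $D$ bounded in $n$.

(iii) If $2\beta A^2>1$, the class (4) lies in $\Theta^*(C)$ for large $n$.

For the values $\beta=0.4$, $B=1$ used in [BN], condition (3) is $\tau>38.25$. The sharp condition is $\tau>10$.

The new class is strictly larger than EBR even with the sharp constant. Take $1/\beta<2A^2<\tau^*$, and a vector with $k=o(n)$ entries equal to $A\sqrt{2\log(n/k)}$ and the rest zero. It belongs to $\Theta^*(C)$. For every $\tau>\tau^*$ it has $I_\tau=\varnothing$, so its EBR parameter diverges.

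Standard Gaussian noise satisfies (1) for every $\beta<1/2$ and a suitable $B$. Hence (iii) includes the whole range $A>1$ of [PSV, CS].

### 2.2 Gaussian noise

Now let the only noise law be $N(0,I_n)$. Fix $A_0\ge1$ and put $T=(A_0+2)\sqrt{\log n}$. Let $\phi$ be the standard normal density.

For a law $G$ on $\mathbb R$, let $g_G=G*\phi$. Let $f_G$ be the density of a draw from $g_G$ clipped to $[-T,T]$, relative to Lebesgue measure plus unit atoms at $\pm T$. Let $G_\theta$ be the empirical law of the $\theta_i$, and abbreviate the corresponding densities to $g_\theta$ and $f_\theta$. Write $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$, and define
$$r^2(G)=n\inf_{\lambda\ge0}\Big\{\int(u^2\wedge\lambda)\,dG(u)+e^{-\lambda}\Big\},$$
$$W_L(\theta)=\inf\{r^2(G):nH^2(f_G,f_\theta)\le L\}.$$
Because $p(k)=\inf_{\lambda\ge0}(k\lambda+ne^{-\lambda})$, we have $r^2(G_\theta)=r^2(\theta)$.

**Theorem 3.** There is a constant $C_0=C_0(A_0)$ with the following properties.

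(a) For $M\ge1$ and $L=C_0(M+\log n)$, there is a statistic $\hat W$ such that
$$P_\theta\big(W_L(\theta)\le\hat W\le r^2(\theta)\big)\ge1-e^{-M}/2\qquad\text{for all }\theta\in\mathbb R^n.$$
For $t\ge1$, the class $\{\theta:r^2(\theta)\le t(W_L(\theta)+M)\}$ therefore has a $(Ct,M)$-ball.

(b) Suppose a permutation-invariant $\Theta$ has a $(D,M)$-ball for one value $M\ge C_0\log n$. Put $L=M/(C_0\log(2D))$. Then every $\theta\in\Theta$ with $\|\theta\|_\infty\le A_0\sqrt{\log n}$ satisfies
$$r^2(\theta)\le32D\,\big(W_L(\theta)+M\log n\big).$$

**Corollary 4.** Let $1\le M\le n^{o(1)}$, and let $n$ be large.

(i) Fix $0<\delta\le1/2$. The vectors satisfying (4) with $q\ge n^\delta$ have a $(C,M)$-ball whenever
$$A>\sqrt{\frac{1-2\delta}{1-\delta}}.$$
This bound is less than 1.

(ii) Fix $1/2<\gamma<1$ and $0<\rho<1$. Put $s=n^{1-\gamma}$ and $\mu=\sqrt{2\rho\log n}$. Let $\Theta$ consist of the vectors in $\{0,\pm\mu\}^n$ with between $s/2$ and $2s$ nonzero entries. Define
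$$\rho^*(\gamma)=\begin{cases}\gamma-\frac12,&\gamma\le\frac34,\\[2pt](1-\sqrt{1-\gamma})^2,&\gamma>\frac34.\end{cases}$$
If $\rho>\rho^*(\gamma)$, then $\Theta$ has a $(C,M)$-ball. If $\rho<\rho^*(\gamma)$, it has no $(D,M)$-ball with $DM<s\mu^2/2$.

In (ii), condition (4) with $A>1$ requires $\rho>\gamma$. At $\gamma=3/4$, for example, the threshold falls from $3/4$ to $1/4$. Here $r^2(\theta)=o(\sqrt n)$, so balls with an extra $\sqrt n$ term do not have oracle size.

The boundaries in Corollary 4 also occur when estimating the proportion of nonzero means in a two-point mixture [MR, CJL]. That proportion does not bound the oracle rate from below, so those results do not give (S). Our radii use Donoho's idea [D] of minimizing a functional over a neighbourhood of the data.

**Scope.** Theorem 1 determines the coverable classes exactly, but leaves a gap between $D$ and $D^2$ in their parametrization. The Gaussian converse is less complete. It needs $M\gtrsim\log n$ and a bound on $\|\theta\|_\infty$, and it has the additive term $M\log n$. The constant in Corollary 4(i) is not claimed to be sharp.

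## 3. Proof of Theorem 1

For $a\in K$ and $|I|=k\ge1$, Jensen's inequality gives $\exp(\beta\|a_I\|^2/k)\le1+bn/k$. Put $m_k=\kappa+\sqrt{\beta^{-1}\log(1+bn/k)}$. Then
$$\|h_I\|^2\le km_k^2\le\tau^*p(k)\quad(h\in\mathcal H),\qquad m_k\mathbf 1_I\in\mathcal H.\tag{5}$$

### 3.1 Two lemmas about the noise

The first lemma says that the distance from the noise to $K$ is stochastically bounded, uniformly in $n$. Its proof uses a likelihood product of the kind familiar from empirical likelihood.

**Lemma 5.** Under (1), $P(\operatorname{dist}^2(\xi,K)>CM)\le4e^{-M}$ for $M\ge1$.

*Proof.* Let $U_i=(e^{\beta\xi_i^2}-1)/b$, so that $\xi\in K$ exactly when $\sum U_i\le n$. Consider the concave function
$$F(s)=\sum_i\log(1+sU_i)-ns,\qquad s\ge0.$$
For $s\le b$, write $1+sU_i=(1-s/b)+(s/b)e^{\beta\xi_i^2}$. Expanding the product and using (1) gives
$$Ee^{F(s)}\le(1+s)^ne^{-ns}\le e^{-cns^2}.$$
Let $s_j=2^j/\sqrt n$ for $j\in\mathbb Z$. By Markov's inequality and a union bound, with probability at least $1-4e^{-M}$ we have $\beta\|\xi\|^2\le Bn+M$ and
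$$F(s_j)\le M+2\log(1+|j|)-c4^j\quad\text{whenever }s_j\le b.\tag{6}$$

Work on this event and suppose $\xi\notin K$. Then $F'(0)>0$, so $F$ has a maximizer $s>0$. Choose $j$ with $s_j\le\min(s,b)<2s_j$. Since $F(s_j)\ge0$, (6) gives $4^j\le CM$. If $s>b$, then $nb^2<4^{j+1}\le CM$. In that case $\|\xi\|^2\le CM$ and we are done.

Assume $s\le b$. Put $J=F(s)$ and $\nu=\max(-j,0)$. By concavity and (6),
$$J\le2F(s_j)\le C(M+\sqrt\nu).\tag{7}$$
Let $u_i=U_i/(1+sU_i)$ and $\ell_i=\log(1+sU_i)$. The equation $F'(s)=0$ says that $\sum u_i=n$. Hence
$$J=\sum_iG_0(\ell_i),\qquad G_0(\ell)=\ell-1+e^{-\ell}\ge\frac{\ell^2}{2+\ell}\quad(\ell\ge0).$$
In particular, $\ell_i\le1+J$.

Define $a_i$, with the sign of $\xi_i$, by $e^{\beta a_i^2}=1+bu_i$. Then $a\in K$ and $0\le\beta(\xi_i^2-a_i^2)\le\ell_i$. Therefore
$$\beta\|\xi-a\|^2\le\sum_{i:U_i>0}\frac{\ell_i^2}{\beta\xi_i^2}=\sum_{i:U_i>0}\frac{\ell_i^2}{\log(1+bU_i)}.$$
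Put $\Lambda=\log(1+b4^\nu)\ge c(1+\nu)$, and split this sum at $U_i=4^\nu$.

For $U_i\le4^\nu$, use $\ell_i^2\le s^2U_iu_i$, which follows from $\log(1+x)\le x/\sqrt{1+x}$. Since $U/\log(1+bU)$ increases in $U$, these terms total at most
$$ns^24^\nu/\Lambda\le4^{j+\nu+1}/\Lambda\le CM.$$

For $U_i>4^\nu$, the denominator is at least $\max(\Lambda,\ell_i)$, because $s\le b$. These terms total at most
$$\sum_iG_0(\ell_i)\frac{2+\ell_i}{\max(\Lambda,\ell_i)}\le J\min\Big\{C,\frac{3+J}{\Lambda}\Big\}.$$
If $\sqrt\nu\le M$, the first bound and (7) give $CM$. Otherwise $J\le C\sqrt\nu$, and the second bound gives $C$. ∎

**Lemma 6.** If $w\ge0$ is a fixed vector with $\|w\|\le1$, then for $x\ge0$,
$$P\big(\langle w,|\xi|-\kappa\rangle>\sqrt{x/\beta}\big)\le e^{-x}.$$

*Proof.* The function $\lambda\mapsto E\exp(\sum\lambda_i\beta(\xi_i^2-\kappa^2))$ is convex. By (1), it is at most 1 at the vertices of $[0,1]^n$, and hence on the whole cube.

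Put $u_i=|\xi_i|-\kappa$, so that $\xi_i^2-\kappa^2=u_i^2+2\kappa u_i$. For $v_i\ge0$ and $\lambda_i=\min\{1,v_i/(2\beta\kappa)\}$,
$$v_iu_i\le\lambda_i\beta(u_i^2+2\kappa u_i)+v_i^2/(4\beta).$$
This is immediate if $\lambda_i<1$, and follows by completing the square if $\lambda_i=1$. Thus $Ee^{\langle v,u\rangle}\le e^{\|v\|^2/(4\beta)}$ for $v\ge0$. Chernoff's bound finishes the proof. ∎

### 3.2 Proof of (a)

Since $r$ is 1-Lipschitz, $\sqrt{\hat V}\le r(\theta)+\operatorname{dist}(\xi,K)$. Lemma 5 gives the upper bound on $\hat V$.

For the other bound, let $d_I(x)=\min_{a\in K}\|(x-a)_{I^c}\|$. This function is convex, 1-Lipschitz and invariant under sign changes. It is therefore nondecreasing in each $|x_i|$. It follows that
$$\varphi_I(u)=d_I\big((|\theta|-\kappa-u)_+\big)$$
is convex, 1-Lipschitz and coordinatewise nonincreasing. So it has a nonrandom subgradient $-w_I$ at zero, with $w_I\ge0$ and $\|w_I\|\le1$. As $|X|\ge(|\theta|-|\xi|)_+$,
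$$d_I(X)\ge\varphi_I(|\xi|-\kappa)\ge\varphi_I(0)-\langle w_I,|\xi|-\kappa\rangle.$$

We have $\sum_Ie^{-2p(|I|)}\le\sum_{k\ge0}e^{-k}<2$. By Lemma 6, with probability at least $1-2e^{-M}$, simultaneously for all $I$,
$$\varphi_I(0)\le d_I(X)+\sqrt{(2p(|I|)+M)/\beta}.$$
Soft thresholding at $\kappa$ changes $\theta$ by an element of $[-\kappa,\kappa]^n$. Hence, on this event,
$$V(\theta)\le\varphi_I(0)^2+p(|I|)\le C\big(d_I(X)^2+p(|I|)+M\big).$$
Minimizing over $I$ gives $V(\theta)\le C(\hat V+M)$.

After replacing $M$ by $M+2$ and enlarging $C$, both bounds and the estimation bound in (2) hold together with probability at least $1-e^{-M}$. On this event, every $\theta\in\Theta^*(t)$ satisfies
$$\|\tilde\theta-\theta\|^2\le C(t(1+V(\theta))+M)\le Ct(\hat V+M).$$
This is (C). The upper bound on $\hat V$ and (2) give (S) with $D=C't$. ∎

### 3.3 Proof of (b) and (c)

Fix $\theta\in\Theta$, and write $r=r(\theta)$ and $V=V(\theta)$. We prove
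$$r^2\le CD\,(1+V+r\sqrt V).\tag{8}$$

Choose $h\in\mathcal H$ and $I$, with $|I|=k$, such that
$$V=\|v\|^2+p(k),\qquad v=(\theta-h)_{I^c}.$$
If $k=n$, (8) is trivial, so assume $k<n$. Projecting each $h_i$ onto the segment between $0$ and $\theta_i$, we may assume $|h_i|\le|\theta_i|$.

Write $h=a+z$, where $a=\operatorname{sign}(h)(|h|-\kappa)_+\in K$ and $\|z\|_\infty\le\kappa$. By (5), $\|a\|^2\le\tau^*p(|J|)+\|\theta_{J^c}\|^2$ for every $J$. Thus $\|a\|\le Cr$. Put
$$x=\theta-z,\qquad \theta'=x_I,\qquad y=x_{I^c}=a_{I^c}+v,$$
$$\Gamma=k+\beta(2\|a\|\|v\|+\|v\|^2),\qquad \varepsilon=(1-e^{-B})e^{-\Gamma},\qquad M=1+\log(2/\varepsilon).$$
Then $M\le C(1+V+r\sqrt V)$. Take a $(D,M)$-ball for $\Theta$. We give two explanations of the same data.

*First explanation.* For any permutation $\pi$, the noise equal to $\pm\pi z$, each with probability $1/2$, satisfies (1). Since $\pi\theta\in\Theta$ and $e^{-M}<1/2$, (C) forces the ball computed from the data $\pi x$ to contain $\pi\theta$.

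*Second explanation.* Let $\Pi$ be a uniform random permutation of $I^c$ that fixes $I$. Let $\xi=S\,\Pi y$, where $S$ is independent of $\Pi$, equals $\pm1$ with probability $\varepsilon/2$ each, and is zero otherwise.

This noise is centred. To check the rest of (1), take a nonempty $J$ and put $j=|J\setminus I|\le n-k$. By Maclaurin's inequality, the average product over $j$-subsets of nonnegative numbers is at most the $j$th power of their mean. Hence
$$Ee^{\beta\|(\Pi y)_J\|^2}\le e^{\beta(2\|a\|\|v\|+\|v\|^2)}\Big(\frac{ne^B}{n-k}\Big)^j\le e^{\Gamma+B|J|}.$$
It follows that $Ee^{\beta\|\xi_J\|^2}\le1+(1-e^{-B})e^{B|J|}\le e^{B|J|}$, as required.

With parameter $\theta'$ and this noise, $X=\Pi x$ on the event $S=1$, which has probability $\varepsilon/2>e^{-M}$. Also $r^2(\theta')\le p(k)$. By (S), there is therefore a permutation $\pi$ fixing $I$ such that, at the data $\pi x$,
$$\|\hat\theta-\theta'\|+\hat R\le\sqrt{D(p(k)+M)}.$$
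This same ball contains $\pi\theta$. Consequently
$$\|\theta_{I^c}\|^2\le\|\pi\theta-\theta'\|^2\le D(p(k)+M).$$
Adding $p(k)\le V$ proves (8).

Since $CDr\sqrt V\le r^2/2+C^2D^2V/2$, part (b) follows.

For (c), take the constant vector with entries $c_0\sqrt{(t-1)/n}$, where $c_0=\min(\kappa,1)$. It has $V=0$ and $r^2=c_0^2(t-1)$, so it lies in $\Theta^*(t)$. Now (8) and $D\ge1$ give $t\le CD$. ∎

## 4. Proof of Corollary 2

**(i)** Let $I=I_\tau$ and $k=|I|$. For any $J$, comparing $I$ with $I\cap J$ gives
$$\tau p(k)\le\|\theta_{I\setminus J}\|^2+\tau p(|J|).$$
By (5), for every $h\in\mathcal H$,
$$(\sqrt\tau-\sqrt{\tau^*})\sqrt{p(k)}\le\|(\theta-h)_{J^c}\|+\sqrt{\tau p(|J|)}.$$
Thus $p(k)\le CV(\theta)$. On the other hand, EBR gives $1+r^2(\theta)\le(1+t)(1+p(k))$. This proves (i).

**(ii)** Let $x^*$ attain the maximum defining $\tau^*$, and put $k=\lceil n/x^*\rceil$. Let $\theta$ have $k$ entries equal to $\mu>0$ and the rest zero, where $k\mu^2=\tau^*p(k)+1$.

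The concave function $j\mapsto(k-j)\mu^2+\tau p(j)$ on $[0,k]$ has its unique minimum at $k$. So all permutations of $\theta$ lie in $\Theta_{\rm eb}(0,\tau)$. Concavity also gives $r^2(\theta)=\min(k\mu^2,p(k))\ge cn$.

Both $\mu^2$ and $m_k^2$ tend to $\tau^*(1+\log x^*)$. By (5), $V(\theta)\le k(\mu-m_k)^2=o(n)$. Theorem 1(b) forces $D\to\infty$.

**(iii)** Take $I$ from (4) and put $k=|I|=o(n)$. Since $q\le C_1k$,
$$r^2(\theta)\le Cp(k),\qquad |\theta_i|\ge\mu:=A\sqrt{2\log(n/(C_1k))}\quad(i\in I).\tag{9}$$
For any $J$, we have $|I\cap J|\mu^2\le2A^2p(|J|)$. Hence, by (5), for every $h\in\mathcal H$,
$$\sqrt k\,(\mu-m_k)\le\|(\theta-h)_{J^c}\|+A\sqrt{2p(|J|)}.$$
The left side equals $(A\sqrt2-\beta^{-1/2}+o(1))\sqrt{p(k)}$. So $p(k)\le CV(\theta)$, and (9) finishes the proof. ∎

## 5. Proof of Theorem 3

### 5.1 A packing bound

Let $\mathcal F$ be the set of all densities $f_G$. Related local Hellinger entropy bounds appear in [CLMQZ] for convex hulls and in [CW] for Gaussian mixtures. We prove the version we need.

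**Lemma 7.** There is $d\le C\log n$ with the following property. If $n\varepsilon^2\ge54$, $f\in\mathcal F$ and $j\ge1$ is an integer, then every $\varepsilon$-separated subset of $\{g\in\mathcal F:H(f,g)\le j\varepsilon\}$ has at most $(2001j^4)^d$ elements.

*Proof.* We first approximate $\mathcal F$ by a linear space. Write $\phi(x-u)=\phi(x)e^{-u^2/2}e^{xu}$.

For $|x|\le T$ and $|u|\le2T$, keep the first $m=\lceil2e^2T^2\rceil$ terms of the series of $e^{xu}$. The resulting error in $\phi(x-u)$ is at most $(2T^2)^m/m!\le e^{-m}$. For $|u|>2T$, the mass of $\phi(\cdot-u)$ on $[-T,T]$ is at most $n^{-2}$.

Integrate over $u$ and add the two atoms. Every $g\in\mathcal F$ then has an approximant $\tilde g$ with $\|g-\tilde g\|_1\le n^{-2}$, in a fixed space $\mathcal L$ of dimension $d=m+2$.

Since $H\le\sqrt2$, we may assume $R:=j\varepsilon\le3$. Define
$$N(u)=\int\frac{u^2}{f+|u|}.$$
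This functional is even, convex and 1-Lipschitz in $L^1$. Also $N(g-f)\le4H^2(f,g)$.

Let $g,g'$ be distinct points of the separated set, and put $u=g-g'$.

- On $\{g\ge f/4\}$, we have $(\sqrt g-\sqrt{g'})^2\le u^2/(g+g')\le5u^2/(f+|u|)$.
- The set $\{g<f/4\}$ has $f$-mass at most $4R^2$. On it, for $0<\eta\le1$, we use $(\sqrt g-\sqrt{g'})^2\le|u|\le\eta f+(2/\eta)u^2/(f+|u|)$.

Taking $\eta=1/(8j^2)$ gives $\varepsilon^2\le\varepsilon^2/2+40j^2N(g-g')$. Since $2n^{-2}\le\varepsilon^2/(160j^2)$, we obtain
$$N(\tilde g-\tilde g')\ge\frac{\varepsilon^2}{160j^2},\qquad N(\tilde g-\tilde f)\le5R^2.$$

The set $\{u\in\mathcal L:N(u)\le5R^2\}$ is the unit ball of a norm, and it contains the points $\tilde g-\tilde f$. By convexity, a vector of norm at most $1/(1000j^4)$ has $N\le\varepsilon^2/(200j^2)$. So these points are $1/(1000j^4)$-separated in that norm. The standard volume bound gives the result. ∎

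### 5.2 Proof of (a)

We use the Le Cam–Birgé method of pairwise tests [Bi], with a bounded score of the kind used in Baraud and Birgé's $\rho$-estimation.

Put $n\varepsilon^2=L/484$, and fix a maximal $\varepsilon$-separated subset $\mathcal F_0$ of $\mathcal F$. It is finite by Lemma 7. Let $Y_i$ be $X_i$ clipped to $[-T,T]$. Say that $f_1$ *beats* $f_0$ if
$$\frac1n\sum_i\psi(Y_i)\ge\frac12\int\psi\,(f_0+f_1),\qquad\psi=\frac{\sqrt{f_1}-\sqrt{f_0}}{\sqrt{f_1}+\sqrt{f_0}}.$$
Of any two densities, at least one beats the other.

Suppose $H(f_\theta,f_0)\le\Delta/10$, where $\Delta=H(f_0,f_1)$. We have $|\psi|\le1$, $\int\psi(f_1-f_0)=\Delta^2$ and $\|\psi\sqrt{f_0}\|_2\le\Delta$. Hence $\|\psi\sqrt{f_\theta}\|_2\le1.1\Delta$. By Cauchy–Schwarz,
$$\Big|\int\psi\,(f_\theta-f_0)\Big|\le0.21\Delta^2.$$
The $Y_i$ are independent with average density $f_\theta$. So $\sum\psi(Y_i)$ has variance at most $1.21n\Delta^2$. If $f_1$ beats $f_0$, this sum exceeds its mean by at least $n\Delta^2/4$. By Bernstein's inequality, that has probability at most $e^{-n\Delta^2/50}$.

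Choose $f_0\in\mathcal F_0$ within distance $\varepsilon$ of $f_\theta$. The probability that some element of $\mathcal F_0$ at distance at least $10\varepsilon$ beats $f_0$ is at most
$$\sum_{j\ge10}(2001(j+1)^4)^de^{-nj^2\varepsilon^2/50}\le e^{-M}/2,$$
provided $C_0$ is large.

Let $\hat f$ be the first element of $\mathcal F_0$ that is beaten by no element at distance at least $10\varepsilon$. If there is none, take the first element. Outside the exceptional event, $H(\hat f,f_0)<10\varepsilon$, and so $H(\hat f,f_\theta)\le11\varepsilon$. Define
$$\hat W=\inf\{r^2(G):H(f_G,\hat f)\le11\varepsilon\}.$$
Then $G_\theta$ is feasible, and every feasible $G$ has $nH^2(f_G,f_\theta)\le484n\varepsilon^2=L$. This proves the bounds on $\hat W$.

By (2), applied with $M+1$, the centre $\tilde\theta$ and $\hat R^2=Ct(\hat W+M)$ give the asserted ball. ∎

### 5.3 Proof of (b)

We use two known results.

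- **[LH, Corollary 1.6].** Suppose $\|\theta\|_\infty\le\mu$ with $\mu\ge1$. Let $\mathbb P$ be the average of $N(\pi\theta,I_n)$ over all permutations $\pi$. Then $\mathrm{KL}(\mathbb P\|g_\theta^{\otimes n})\le\log(1+\chi^2(\mathbb P\|g_\theta^{\otimes n}))\le C\mu^2$.
- **[BM, Lemma 5].** If two densities satisfy $f\le g/\varepsilon$, then $\mathrm{KL}(f\|g)\le(2+\log(1/\varepsilon))H^2(f,g)$.

Let $R=r^2(\theta)$. Since $R\le n$, we may assume $D\le n$. Take any $G$ with $nH^2(f_G,f_\theta)\le L$.

*Step 1: a nearby mixture.* The mass of $g_\theta$ outside $[-T,T]$ is at most $2n^{-2}$. That of $g_G$ is therefore at most $4n^{-2}+2L/n$. Thus $nH^2(g_G,g_\theta)\le3L+2$. Put
$$\varepsilon=(32D)^{-2},\qquad G'=(1-\varepsilon)G+\varepsilon G_\theta,\qquad\mathbb Q=g_{G'}^{\otimes n}.$$
Every marginal of $\mathbb P$ is $g_\theta$. By the two cited results and convexity of $H^2$,
$$\begin{aligned}\mathrm{KL}(\mathbb P\|\mathbb Q)&=\mathrm{KL}(\mathbb P\|g_\theta^{\otimes n})+n\,\mathrm{KL}(g_\theta\|g_{G'})\\&\le C\log n+C\log(2D)(L+1)<M/2-2,\end{aligned}\tag{10}$$
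provided $C_0$ is large.

*Step 2: its oracle rate.* Let $I$ attain $r^2(\theta)$, with $k=|I|$. In the definition of $r^2(G')$, take $\lambda=\lambda_1\wedge\lambda_2$ and use $e^{-\lambda}\le e^{-\lambda_1}+e^{-\lambda_2}$. Optimize $\lambda_1$ for $G$ and $\lambda_2$ for $\varepsilon G_\theta$. This gives
$$r^2(G')\le r^2(G)+\varepsilon\|\theta_{I^c}\|^2+p(\varepsilon k)\le r^2(G)+\varepsilon\log(e/\varepsilon)R\le r^2(G)+2\sqrt\varepsilon R.\tag{11}$$

Restricting to $\lambda\le\log n$ increases the infimum defining $r^2(G')$ by at most 1. Take the best such $\lambda$. Draw $\vartheta\sim G'^{\otimes n}$ and put $S=\sum_i(\vartheta_i^2\wedge\lambda)$. The summands lie in $[0,\log n]$, so $Ee^{S/\log n}\le e^{2ES/\log n}$. With probability at least $1-e^{-M}$, therefore,
$$r^2(\vartheta)\le S+ne^{-\lambda}\le R':=2r^2(G')+2+M\log n.$$

*Step 3: the ball gives a test.* Consider the event $\mathcal E=\{r(\hat\theta)+\hat R\ge\sqrt R\}$. Coverage and the Lipschitz property of $r$ give $\mathbb P(\mathcal E)\ge1/2$.

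The law of $\vartheta+\xi$ is $\mathbb Q$. By (S) and Step 2,
$$r(\hat\theta)+\hat R\le2\sqrt{D(R'+M)}$$
with $\mathbb Q$-probability at least $1-2e^{-M}$. If $R>4D(R'+M)$, then $\mathbb Q(\mathcal E)\le2e^{-M}$. Data processing would give
$$\mathrm{KL}(\mathbb P\|\mathbb Q)\ge\tfrac12(M-\log2)-\log2>M/2-2,$$
contradicting (10). Hence $R\le4D(R'+M)$. Substituting (11),
$$R\le8Dr^2(G)+R/2+4D(2+M+M\log n).$$
Rearrange and take the infimum over $G$. ∎

## 6. Proof of Corollary 4

Here $L=C_0(M+\log n)=n^{o(1)}$. By Theorem 3(a), the positive statements follow once we show $W_L(\theta)\ge cr^2(\theta)$. Fix any $G$ with $nH^2(f_G,f_\theta)\le L$.

### Part (i)

We use only (9) and $n^\delta/C_1\le k=o(n)$. Decreasing $A$ in (9) if necessary, assume $A\le1$. Then $\mu<T$ and $\mu\to\infty$.

Put $\Psi(u)=P(|u+Z|\ge\mu)$ for a standard normal $Z$, and let
$$N_0=n\Psi(0)\le n(C_1k/n)^{A^2}.$$
We have $L=o(k)$, and the assumption on $A$ gives
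$$LN_0/k^2\le CL\,n^{1-2\delta-A^2(1-\delta)}\to0.$$
Since $\Psi\ge\Psi(0)$ and $\Psi(u)\ge1/2$ for $|u|\ge\mu$, we have $n\int\Psi\,dG_\theta\ge N_0+k/3$. Applying the Hellinger bound to the set $\{|x|\ge\mu\}$ yields
$$n\int\Psi\,dG\ge\big(\sqrt{N_0+k/3}-\sqrt L\big)^2\ge N_0+k/4.$$

Now $\Psi'(0)=0$, and for $|u|\le\mu/2$,
$$\Psi''(u)=(\mu-u)\phi(\mu-u)+(\mu+u)\phi(\mu+u)\le C/\mu^2.$$
Therefore $\Psi(u)-\Psi(0)\le C(u^2\wedge\mu^2)/\mu^2$ for all $u$. It follows that $n\int(u^2\wedge\mu^2)\,dG\ge ck\mu^2$.

In the definition of $r^2(G)$, the integral term is thus at least $ck\mu^2/4$ when $\lambda\ge\mu^2/4$. When $\lambda<\mu^2/4$,
$$ne^{-\lambda}\ge ne^{-\mu^2/2}e^{\mu^2/4}\ge k\mu^2/4.$$
So $r^2(G)\ge ck\mu^2\ge c'p(k)$. By (9), this proves (i).

### Part (ii), existence

By reflection, assume that at least $s/4$ entries of $\theta$ equal $+\mu$. Put
$$\nu=\min(4\rho,1),\qquad x_0=\sqrt{2\nu\log n},\qquad\omega=1-\gamma-(\sqrt\nu-\sqrt\rho)^2.$$
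Then $\omega>(1-\nu)/2\ge0$. For $\rho\le1/4$, the strict inequality is equivalent to $\rho>\gamma-1/2$. For $\rho>1/4$, it is equivalent to $\rho>(1-\sqrt{1-\gamma})^2$. In each case it follows from $\rho>\rho^*(\gamma)$.

The interval $[x_0-2,x_0+3]$ lies in $(0,T)$. By averaging, there is $x\in[x_0,x_0+1]$ with
$$\sum_{j=-2}^2\big(\sqrt{g_G(x+j)}-\sqrt{g_\theta(x+j)}\big)^2\le L/n.$$
At these five points, $ng_\theta\le n^{o(1)}(n^{1-\nu}+n^\omega)$. Hence, for some fixed $c>0$,
$$n|g_G-g_\theta|(x+j)\le L+2\sqrt{Lng_\theta(x+j)}\le n^{\omega-c}.\tag{12}$$

We now recover the mass of $G$ near $\mu$ from these five values, in the spirit of [CJL]. Define
$$\chi(u)=\frac{\phi(x-u)}{\phi(x-\mu)}\cdot\frac{\cosh u-1}{\cosh\mu-1}\cdot\Big[1-2(\log n)\big(\cosh(u-\mu)-1\big)\Big].$$
Then $\chi(0)=0$, $\chi(\mu)=1$, and $|\chi(-\mu)|\le e^{-2x\mu}n^{o(1)}=o(1)$. So $n\int\chi\,dG_\theta\ge s/4-o(s)$. Moreover, $\chi\le0$ when $|u-\mu|\ge1/\sqrt{\log n}$, and $\chi\le C$ elsewhere.

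The identity $\phi(x-u)e^{ju}=e^{jx+j^2/2}\phi(x+j-u)$ shows that
$$\chi(u)=\sum_{j=-2}^2c_j\phi(x+j-u),\qquad |c_j|\le\frac{n^{o(1)}}{\phi(x-\mu)}=s\,n^{-\omega+o(1)}.$$
By (12), $n\int\chi\,dG\ge s/4-o(s)$. Therefore $nG([\mu-1,\mu+1])\ge cs$, and
$$r^2(G)\ge\min\{cs(\mu-1)^2,\ p(cs)\}\ge c's\log n.$$
Since $r^2(\theta)\le p(2s)\le Cs\log n$, this proves existence.

### Part (ii), impossibility

For $\rho<\rho^*(\gamma)$, the total variation distance between
$$N(0,1)^{\otimes n}\quad\text{and}\quad\big((1-n^{-\gamma})N(0,1)+n^{-\gamma}N(\mu,1)\big)^{\otimes n}$$
tends to zero [I, DJ]. Under the second law, the latent mean vector belongs to $\Theta$ with probability tending to one.

Suppose a $(D,M)$-ball exists with $DM<s\mu^2/2$, and consider the event $\{\|\hat\theta\|+\hat R\le\sqrt{DM}\}$. By (S) at $\theta=0$, it has probability at least $1-e^{-1}$ under the first law. On this event the ball contains no point of $\Theta$. By (C), it has probability at most $e^{-1}+o(1)$ under the second law. This is a contradiction. ∎

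## References

- [Bi] L. Birgé. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. *Ann. Inst. H. Poincaré Probab. Statist.* 42 (2006).
- [BM] L. Birgé, P. Massart. Minimum contrast estimators on sieves: exponential bounds and rates of convergence. *Bernoulli* 4 (1998).
- [BN] E. Belitser, N. Nurushev. Needles and straw in a haystack: robust confidence for possibly sparse sequences. *Bernoulli* 26 (2020). Theorem numbers refer to arXiv:1511.01803.
- [BN2] E. Belitser, N. Nurushev. General framework for projection structures. arXiv:1904.01003.
- [BSV] E. Belitser, P. Serra, A. Vegelien. Robust oracle estimation and uncertainty quantification for possibly sparse quantiles. arXiv:2211.10279.
- [CJL] T. Cai, J. Jin, M. Low. Estimation and confidence sets for sparse normal mixtures. *Ann. Statist.* 35 (2007).
- [CLMQZ] S. Compton, G. Lugosi, J. Mourtada, J. Qian, N. Zhivotovskiy. Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142.
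- [CS] I. Castillo, B. Szabó. Spike and slab empirical Bayes sparse credible sets. *Bernoulli* 26 (2020).
- [CW] J. Chen, Y. Wu. Sharp regret–Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.
- [D] D. Donoho. One-sided inference about functionals of a density. *Ann. Statist.* 16 (1988).
- [DJ] D. Donoho, J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* 32 (2004).
- [I] Yu. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. *Math. Methods Statist.* 6 (1997).
- [LH] Y. Liang, Y. Han. Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.
- [MR] N. Meinshausen, J. Rice. Estimating the proportion of false null hypotheses among a large number of independently tested hypotheses. *Ann. Statist.* 34 (2006).
- [NG] R. Nickl, S. van de Geer. Confidence sets in sparse regression. *Ann. Statist.* 41 (2013).
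- [PSV] S. van der Pas, B. Szabó, A. van der Vaart. Uncertainty quantification for the horseshoe. *Bayesian Anal.* 12 (2017).
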